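\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Save}{Save}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}

\title{A short proof of the local epsilon version of Reed's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed's Conjecture asserts that the chromatic number of a graph $G$ is at most
the average of $\Delta(G)+1$ and $\omega(G)$, rounded up. Kelly and Postle
proved a local epsilon version of it: for $\varepsilon=1/330$, a graph can be
colored from any lists satisfying
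$|L(v)|\geq(1-\varepsilon)(d(v)+1)+\varepsilon\omega(v)$, provided that its
maximum degree $\Delta$ is large and that $|L(v)|\geq\omega(v)+\log^{10}\Delta$
for all $v$. Here $\omega(v)$ is the order of a largest clique containing $v$.
We give a short, self-contained proof of this theorem by counting colorings.
It uses neither concentration inequalities nor the Lov\'asz Local Lemma. It
also removes both of the extra hypotheses and improves $\varepsilon$ to $1/96$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{list-assignment} $L$
for a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colors. An
\emph{$L$-coloring} chooses a color $\phi(v)\in L(v)$ for each $v$ so that
adjacent vertices get different colors, and $G$ is \emph{$L$-colorable} if such
a choice exists. We use the same letter $L$ for its restrictions to subgraphs.
The \emph{list-chromatic number} $\chi_\ell(G)$ is the least $k$ such that $G$
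is $L$-colorable whenever all lists have size at least $k$. We write $N(v)$ for
the set of neighbors of $v$, $d(v)$ for their number, and $\omega(v)$ for the
order of a largest clique containing $v$.

The clique number, chromatic number and maximum degree satisfy
\[
  \omega(G)\leq\chi(G)\leq\chi_\ell(G)\leq\Delta(G)+1,
\]
and Reed predicted that $\chi(G)$ lies, up to rounding, in the lower half of
this range.

\begin{conj}[Reed's Conjecture \cite{R98}]\label{reed}
Every graph $G$ has
$\chi(G)\leq\left\lceil\frac12(\Delta(G)+1+\omega(G))\right\rceil$.
\end{conj}

Reed \cite{R98} showed that for some $\varepsilon>0$, all graphs of large
maximum degree have
$\chi(G)\leq\lceil(1-\varepsilon)(\Delta(G)+1)+\varepsilon\omega(G)\rceil$.
The constant was raised to $1/26$ by Bonamy, Perrett, and Postle \cite{BPP22},
to $1/13$ by Delcourt and Postle \cite{DP17}, whose bound also holds for
$\chi_\ell$, and to $0.119$ by Hurley, de Joannis de Verclos, and Kang
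\cite{HJK22}. King and Reed \cite{KR16} found a shorter proof of Reed's
theorem. It concerns ordinary coloring, and it relies on the Local Lemma,
Talagrand's Inequality, and a theorem on stable sets meeting all maximum
cliques.

Kelly and Postle proposed a version of Conjecture~\ref{reed} in which the
number of colors a vertex needs depends only on its own neighborhood.

\begin{conj}[Kelly and Postle \cite{KP20}]\label{local reed}
A graph $G$ is $L$-colorable whenever
$|L(v)|\geq\left\lceil\frac12(d(v)+1+\omega(v))\right\rceil$ for all
$v\in V(G)$.
\end{conj}

Their main theorem is the following step toward it.

\begin{thm}[Kelly and Postle \cite{KP20}]\label{kp thm}
Let $\varepsilon=\frac1{330}$, and let $G$ be a graph whose maximum degree is
sufficiently large. Then $G$ is $L$-colorable for every list-assignment $L$ in
which each vertex $v$ satisfies both
$|L(v)|\geq\omega(v)+\log^{10}(\Delta(G))$ and
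\[
  |L(v)|\geq(1-\varepsilon)(d(v)+1)+\varepsilon\omega(v).
\]
\end{thm}

The proof in \cite{KP20}, which is the only one we know of, sorts the neighbors
of a vertex into four classes by list size and proves a density theorem for
neighborhoods in a minimal counterexample. It then analyzes a random partial
coloring by means of a new form of Talagrand's Inequality and the Local Lemma.
The logarithmic hypothesis comes from this last step, and Kelly and Postle
asked whether it could be weakened. We give an elementary proof in which it is
not needed at all.

\begin{thm}\label{main thm}
Let $0\leq\varepsilon\leq\frac1{96}$. If $G$ is any graph and $L$ is a
list-assignment in which each vertex $v$ satisfies
\[
  |L(v)|\geq(1-\varepsilon)(d(v)+1)+\varepsilon\omega(v),
\]
then $G$ is $L$-colorable.
\end{thm}

The case $\varepsilon=1/330$ contains Theorem~\ref{kp thm}. The proof of
Theorem~\ref{main thm} occupies Sections~\ref{random section}
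and~\ref{proof section} and does not invoke any result from the literature.

\subsection{King's Conjecture}

King \cite{K09} conjectured that
$\chi(G)\leq\max_{v}\lceil\frac12(d(v)+1+\omega(v))\rceil$. Kelly and Postle
deduced an epsilon version of this for graphs with large maximum degree and
$\omega(G)\leq(1-\varepsilon)\Delta(G)-\log^{10}(\Delta(G))$. Applying
Theorem~\ref{main thm} to lists of equal size gives one for all graphs.

\begin{cor}
Every nonempty graph $G$ satisfies
\[
  \chi_\ell(G)\leq\max_{v\in V(G)}
  \left\lceil\tfrac{95}{96}(d(v)+1)+\tfrac1{96}\omega(v)\right\rceil.
\]
\end{cor}

The other applications in \cite{KP20}, to critical graphs, maximum average
degree and $K_t$-minor free graphs, are derived there from the statement of
Theorem~\ref{kp thm}. They therefore no longer depend on concentration
inequalities either.

\section{Overview of the Proof of Theorem~\ref{main thm} and Outline of the Paper}

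We borrow two pieces of notation from \cite{KP20}.

\begin{define}
For a vertex $v$ of a graph $G$ with list-assignment $L$, put
\[
  \Gap(v)=d(v)+1-\omega(v)
  \qquad\text{and}\qquad
  \Save(v)=d(v)+1-|L(v)|.
\]
\end{define}

The hypothesis of Theorem~\ref{main thm} then reads
$\Save(v)\leq\varepsilon\Gap(v)$.

After discarding the vertices that can be colored greedily, we prove by
induction that adding a vertex $v$ multiplies the number of $L$-colorings by at
least four. Equivalently, a uniformly random $L$-coloring of $G-v$ leaves at
least four colors available at $v$ on average. This style of induction is due
to Rosenfeld \cite{Ro20} and was developed by Wanless and Wood \cite{WW22}. The
work closest to ours in method is that of Hurley and Pirot \cite{HP21}, who
combined it with resampling to color graphs with sparse neighborhoods from
lists of locally prescribed sizes; see also Bernshteyn, Brazelton, Cao, and
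Kang \cite{BBCK23} and Martinsson \cite{M21}. From \cite{HP21} we take both the
form of the induction and the observation that the inductive hypothesis makes
it unlikely for a neighbor of $v$ to have few available colors.

Hurley and Pirot resample most of $N(v)$ at once, and their estimate requires
$N(v)$ to be sparse. In our setting $N(v)$ may be almost a clique. The new step
is to resample only two nonadjacent neighbors $u$ and $w$ at a time. Call a
neighbor of $v$ \emph{solitary} if its color lies in $L(v)$ and appears nowhere
else in $N(v)$. Suppose that $u$ and $w$ can each take four colors, and that
both are solitary whichever of these colors they take. Then the eight colors
are distinct, lie in $L(v)$, and are missing from the rest of $N(v)$, so six of
them are available at $v$. This is more than the induction requires. Pigeonhole
arguments of this kind for a nonadjacent pair go back to Erd\H{o}s, Rubin, and
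Taylor \cite{ERT80}. What we need is a version that holds on average, and
completing a square provides one.

Consequently, if the induction fails at $v$, then each nonadjacent pair in
$N(v)$ contains at least $1/6$ of a non-solitary vertex in expectation. As in
\cite[Section~4]{KP20}, a maximal matching in the complement of $G[N(v)]$
supplies at least $\Gap(v)/2$ disjoint such pairs. But so many non-solitary
neighbors leave four colors available at $v$ on average after all. We never
compare the list sizes of different vertices, so no classification of neighbors
is needed.

\subsection{Outline of the Paper}

Section~\ref{random section} contains three estimates for a uniformly random
coloring of $G-v$, of which Lemma~\ref{pair lemma} is the important one.
Section~\ref{proof section} carries out the induction and deduces
Theorem~\ref{main thm}.

\section{Uniformly Random Colorings}\label{random section}

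For a graph $H$ with list-assignment $L$, let $Z(H)$ be the number of
$L$-colorings of $H$. The graph with no vertices has exactly one.

Throughout this section, $G$ is a graph with list-assignment $L$, the vertex
$v\in V(G)$ is such that $Z(G-v)>0$, and $\phi$ is a uniformly random
$L$-coloring of $G-v$. Nothing is assumed about the sizes of the lists.

\begin{define}\label{random sets}
For $x\in V(G)$, the set of colors \emph{available} at $x$ is
\[
  A(x)=L(x)\setminus\phi\bigl(N(x)\setminus\{v\}\bigr).
\]
A vertex $u\in N(v)$ is \emph{solitary} if $\phi(u)\in L(v)$ and no other
vertex of $N(v)$ has color $\phi(u)$. Let $S$ be the set of solitary vertices.
\end{define}

If $x\neq v$, then $\phi(x)\in A(x)$, so $A(x)$ is nonempty. The sizes of these
sets are related to numbers of colorings as follows.

\begin{prop}\label{ratios}
We have $\Expect{|A(v)|}=Z(G)/Z(G-v)$, and for every vertex $u\neq v$,
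\[
  \Expect{\frac1{|A(u)|}}\leq\frac{Z(G-v-u)}{Z(G-v)}.
\]
\end{prop}
\begin{proof}
The equality holds because $\phi$ extends to $G$ in exactly $|A(v)|$ ways. For
the inequality, group the $L$-colorings of $G-v$ by their restriction to
$G-v-u$. There are at most $Z(G-v-u)$ groups. Within a group the set $A(u)$ is
fixed and there are exactly $|A(u)|$ colorings, so the sum of $1/|A(u)|$ over
the group is $1$.
\end{proof}

Next, if few colors are available at $v$, then many of its neighbors are
solitary.

\begin{prop}\label{many solitary}
For every outcome of $\phi$, we have $|S|\geq 2|L(v)|-2|A(v)|-d(v)$.
\end{prop}
\begin{proof}
Exactly $|L(v)|-|A(v)|$ colors of $L(v)$ appear on $N(v)$. Of these, $|S|$
appear once and the others at least twice. Hence
$d(v)\geq 2(|L(v)|-|A(v)|)-|S|$.
\end{proof}

The following lemma gives a bound in the opposite direction.

\begin{lemma}\label{pair lemma}
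If $u$ and $w$ are distinct nonadjacent neighbors of $v$, then
\[
  \Expect{|S\cap\{u,w\}|}\leq\frac23+\frac{\Expect{|A(v)|}+2}{9}
  +\Expect{\frac1{|A(u)|}}+\Expect{\frac1{|A(w)|}}.
\]
\end{lemma}
\begin{proof}
Condition on the restriction $\psi$ of $\phi$ to $G-\{u,v,w\}$. As $u$ and $w$
are nonadjacent, $\psi$ determines $A(u)$ and $A(w)$, and the pair
$(\phi(u),\phi(w))$ is uniformly distributed on $A(u)\times A(w)$. In
particular, $\phi(u)$ and $\phi(w)$ are conditionally independent. Let $p_c$
and $q_c$ be the conditional probabilities that $\phi(u)=c$ and that
$\phi(w)=c$, and let
\[
  B=L(v)\setminus\psi\bigl(N(v)\setminus\{u,w\}\bigr).
\]
Since $p_c\leq1/|A(u)|$ and $q_c\leq1/|A(w)|$ for every $c$, we have
\begin{equation}\label{sums}
  \sum_{c\in B}(p_c+q_c)\leq2,\qquad
  \sum_{c\in B}p_c^2\leq\frac1{|A(u)|},\qquad
  \sum_{c\in B}q_c^2\leq\frac1{|A(w)|}.
\end{equation}

Now $|S\cap\{u,w\}|$ is the number of colors in $B$ that are received by
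exactly one of $u$ and $w$. For a given $c\in B$, this happens with conditional
probability
\[
  p_c+q_c-2p_cq_c
  =\frac{p_c+q_c}{3}+\frac19+p_c^2+q_c^2-\left(p_c+q_c-\frac13\right)^2.
\]
Dropping the last term, summing over $c\in B$, and using \eqref{sums}, we obtain
\[
  \mathbb E\bigl[\,|S\cap\{u,w\}|\;\big|\;\psi\,\bigr]
  \leq\frac23+\frac{|B|}9+\frac1{|A(u)|}+\frac1{|A(w)|}.
\]
Finally, $A(v)=B\setminus\{\phi(u),\phi(w)\}$, so $|B|\leq|A(v)|+2$ for every
outcome of $\phi$. Taking expectations completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main thm}}\label{proof section}

The statement we prove by induction is the following.

\begin{thm}\label{counting thm}
Let $G$ be a graph with list-assignment $L$ such that each vertex $v$ satisfies
\begin{equation}\label{hypothesis}
  |L(v)|\geq\tfrac{23}{24}(d(v)+1)+\tfrac1{24}\omega(v)+3,
\end{equation}
or equivalently $\Save(v)+3\leq\Gap(v)/24$. Then $Z(G)\geq4Z(G-v)$ for every
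$v\in V(G)$, and $Z(G)\geq4^{|V(G)|}$.
\end{thm}
\begin{proof}
We use induction on $|V(G)|$, the graph with no vertices being trivial. Let
$v\in V(G)$. Deleting $v$ does not increase the right side of
\eqref{hypothesis} at any other vertex, so the theorem applies to $G-v$. Thus
$Z(G-v)\geq4^{|V(G)|-1}>0$, and it suffices to prove that $Z(G)\geq4Z(G-v)$.

Suppose not, and adopt the notation of Section~\ref{random section}.
Proposition~\ref{ratios} gives $\Expect{|A(v)|}<4$. Together with the inductive
hypothesis for $G-v$, it also gives $\Expect{1/|A(u)|}\leq1/4$ for every
$u\in N(v)$. By Lemma~\ref{pair lemma}, any two distinct nonadjacent neighbors
$u,w$ of $v$ therefore satisfy
\[
  \Expect{|S\cap\{u,w\}|}\leq\frac23+\frac69+\frac14+\frac14=\frac{11}6.
\]

Let $M$ be a maximal matching in the complement of $G[N(v)]$. The neighbors of
$v$ that $M$ does not cover form a clique together with $v$. Hence
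$d(v)-2|M|+1\leq\omega(v)$, that is, $|M|\geq\Gap(v)/2$. By linearity of
expectation,
\begin{equation}\label{few solitary}
  \Expect{|S|}\leq\bigl(d(v)-2|M|\bigr)+\frac{11}6|M|
  =d(v)-\frac{|M|}6\leq d(v)-\frac{\Gap(v)}{12}.
\end{equation}
On the other hand, by Proposition~\ref{many solitary}, the bound
$\Expect{|A(v)|}<4$, and \eqref{hypothesis},
\[
  \Expect{|S|}>2|L(v)|-8-d(v)=d(v)-2\bigl(\Save(v)+3\bigr)
  \geq d(v)-\frac{\Gap(v)}{12}.
\]
This contradicts \eqref{few solitary}.
\end{proof}

It remains to absorb the additive constant in \eqref{hypothesis}.

\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $G$ and $L$ form a counterexample with $|V(G)|$ minimum, and let
$v\in V(G)$. The graph $G-v$ inherits the hypothesis, so it has an
$L$-coloring. As this coloring does not extend to $v$, we have
$|L(v)|\leq d(v)$, that is, $\Save(v)\geq1$. Hence
\[
  \Save(v)+3\leq4\Save(v)\leq4\varepsilon\Gap(v)\leq\frac{\Gap(v)}{24}.
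\]
This holds for every $v$, so $G$ is $L$-colorable by
Theorem~\ref{counting thm}, a contradiction.
\end{proof}

We end with two by-products of the proof.

\begin{remark}
Theorem~\ref{kp thm} holds with $\varepsilon=1/25$, even when
$\log^{10}(\Delta(G))$ is replaced by $1800$ and $\Delta(G)$ is arbitrary.
Indeed, these hypotheses pass to induced subgraphs, so in a minimum
counterexample $d(v)\geq|L(v)|\geq\omega(v)+1800$ for every $v$. Then
$\Save(v)+3\leq\left(\frac1{25}+\frac1{600}\right)\Gap(v)=\Gap(v)/24$, and
Theorem~\ref{counting thm} applies.
\end{remark}

\begin{remark}
Theorems~\ref{main thm} and~\ref{counting thm} also hold for the correspondence
colorings of Dvo\v{r}\'ak and Postle \cite{DvP18}, in which each edge $xy$
carries a matching between $L(x)$ and $L(y)$, and a color used at $x$
\emph{blocks} the color matched to it at $y$. Let $A(x)$ consist of the colors
of $L(x)$ that $\phi$ does not block, and call $u\in N(v)$ solitary if it
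blocks a color of $L(v)$ that no other vertex blocks. In
Lemma~\ref{pair lemma}, let $B$ consist of the colors of $L(v)$ that $\psi$
does not block, and let $p_c$ and $q_c$ be the conditional probabilities that
$u$ and $w$ block $c$ at $v$. Because the constraints are matchings,
\eqref{sums} and the bound $|B|\leq|A(v)|+2$ remain true, and the rest of the
argument is unchanged.
\end{remark}

\end{document}
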